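\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\partial}
\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\w}{\omega_{n-1}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\oH}{\overline{H}}
\newcommand{\hm}{h_{\max}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\graph}{graph}

\title[A Short Proof of the Stability of the PMT for AH Graphs]{A Short Proof of the Stability of the Positive Mass Theorem for Asymptotically Hyperbolic Graphs}
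\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cabrera Pacheco's stability theorem concerns balanced asymptotically hyperbolic graphs in $\Hb^{n+1}$ $(n\geq 3)$ with scalar curvature at least $-n(n-1)$ and upward pointing mean curvature vector. It says that, suitably normalized, they converge to a hyperplane in the sense of currents when their masses tend to zero. We derive it from the mass formula of Dahl, Gicquaud and Sakovich, using the divergence theorem and H\"older's inequality. No rescaling is needed, and the assumptions that the level sets be star-shaped and outer-minimizing can be dropped. The proof also gives a height estimate of optimal order, which corrects the earlier one in dimensions $3$ and $4$.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold is asymptotically hyperbolic if its metric tends to that of the hyperbolic space $\Hb^n$ fast enough at infinity. Wang \cite{Wang} and Chru\'sciel and Herzlich \cite{C-H} defined a total mass for such manifolds. They showed that, for complete spin manifolds with scalar curvature $R\geq -n(n-1)$, the mass is non-negative and vanishes only for $\Hb^n$. The stability problem asks in what sense small mass forces closeness to the model space.

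For asymptotically flat manifolds this problem was studied by Lee and Sormani \cite{L-S} in spherical symmetry, by Huang and Lee \cite{H-L} for graphs, and by Dong and Song \cite{D-S} and Wang and Zhang \cite{W-Z} in general. In the hyperbolic setting, Sakovich and Sormani \cite{S-S} treated spherical symmetry, and Cabrera Pacheco \cite{C} carried the method of \cite{H-L} over to graphs. The intrinsic flat stability theorem of Cabrera Pacheco, Graf and Perales \cite{C-G-P} builds on \cite{C}; see also \cite{A-L} for a quasi-local version.

The purpose of this note is to give a simpler proof of the main theorem of \cite{C}. We write $\Hb^{n+1}=\R\times\Hb^n$ with height coordinate $s$, and $\w$ for the volume of the unit sphere $\mathbb{S}^{n-1}$. The remaining terms are defined in Section \ref{sec-mass}.

\begin{thm}\label{main}
Let $M^i\subset\Hb^{n+1}$ $(n\geq 3)$ be balanced asymptotically hyperbolic graphs of mass $\m^i$, entire or with minimal boundary, with $R\geq -n(n-1)$ and upward pointing mean curvature vector. Normalize the height in any way such that the level set $M^i\cap\{s=0\}$ has volume greater than $2\w\m^i$. If $\m^i\to0$, then $M^i\to\{s=0\}$ in the sense of currents.
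\end{thm}

Theorem 1.1 of \cite{C} is the special case in which this volume equals $2\beta\w\max\{\m^i,(\m^i)^{\frac{n-1}{n-2}}\}$ for a fixed $\beta>1$, and almost every level set is star-shaped and outer-minimizing. Here the level sets, and the horizon, may be disconnected.

We keep the basic idea of Huang and Lee \cite{H-L}: a mass formula of the type found by Lam \cite{Lam}, which in our setting is due to Dahl, Gicquaud and Sakovich \cite{D-G-S}, forces the volume $\V(h)$ of the level set $\Sigma_h$ to grow quickly. In \cite{C} this is implemented by introducing a family of rescaled hyperbolic spaces and a mass for each of them, deriving the mass formula there, computing how scalar curvature, mass and volume transform, and applying an ODE comparison lemma. We replace these steps by one application of H\"older's inequality,
\[
\int_{\Sigma_h}H\leq c_n\m+(c_n\m)^{1/3}\,\V'(h)^{2/3},\qquad c_n=2(n-1)\w,
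\]
where $H$ is the mean curvature of $\Sigma_h$. The left side is bounded below by a function of $\V(h)$, as it is for any closed hypersurface, and it only remains to separate variables. The resulting height estimate has the optimal order in the mass; the one stated in \cite{C} fails for $n=3,4$ (Remark \ref{sharp}). Apart from textbook facts, the only result we quote is the mass formula.

Section \ref{sec-mass} contains the definitions and the mass formula. In Section \ref{sec-volume} we estimate the volume of the level sets, and in Section \ref{sec-convergence} we prove Theorem \ref{main}.

\section{Asymptotically hyperbolic graphs and their mass}\label{sec-mass}

Let $b$ be the metric of $\Hb^n$, $n\geq3$, let $r$ be the distance to the origin, and put $V=\cosh r$, so that $\hess V=Vb$. The metric of $\Hb^{n+1}=\R\times\Hb^n$ is $V^2ds^2+b$, and the slices $\{s=h\}$ are totally geodesic. Gradients, divergences and integrals refer to $b$. The letter $C$ denotes positive constants depending only on $n$.

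\begin{definition}[\cite{D-G-S,C}]
Let $\Omega\subset\Hb^n$ be a bounded open set with connected complement, and let $f:\Hb^n\setminus\Omega\to\R$ be continuous, and smooth outside $\bO$. Let $R(f)$ be the scalar curvature of its graph and $e=V^2df\otimes df$. We call $f$ \emph{asymptotically hyperbolic} if $V|\nabla f|\to0$ at infinity and $V(|e|^2+|\nabla e|^2+|R(f)+n(n-1)|)$ is integrable near infinity. If $f$ is \emph{balanced}, its mass is the positive number
\[
\m=\frac1{c_n}\lim_{\rho\to\infty}\int_{\{r=\rho\}}\big(V(\dv e-d\tr e)+(\tr e)\,dV-e(\nabla V,\cdot)\big)(\pr_r);
\]
this formula is all that we use of that condition. We call $f$ \emph{entire} if $\Omega=\emptyset$. It has a \emph{minimal boundary} if $\Omega\neq\emptyset$, $f$ is locally constant on $\pr\Omega$, and $|\nabla f|\to\infty$ at $\pr\Omega$.
\end{definition}

\begin{remark}\label{convention}
Two conventions on minimal boundaries are tacit in \cite{C}, and we adopt them. First, $\pr\Omega$ is smooth, as required by the Penrose-type inequality of \cite{D-G-S} used there. Second, near each component of $\pr\Omega$ the function $f$ takes its boundary value only on that component. This is automatic if the graph is a $C^1$ hypersurface up to its boundary. Since $\nabla f\neq0$ near $\pr\Omega$, it is also automatic if $\pr\Omega$ lies at the lowest level of $f$, as \cite[Lemma 3.1]{C} presupposes.
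\end{remark}

From now on, $f$ is a balanced asymptotically hyperbolic function of mass $\m$, entire or with minimal boundary, such that
\[
R(f)\geq-n(n-1)\qquad\text{and}\qquad\oH\geq0 .
\]
Here $\oH N$ is the mean curvature vector of the graph and $N$ is its upward unit normal. Where $\nabla f\neq0$ we put
\[
\nu=\frac{\nabla f}{|\nabla f|},\qquad H=\dv\nu,\qquad\theta=\arctan(V|\nabla f|).
\]
Thus $H$ is the mean curvature of the level sets, $\theta$ is the slope angle, and $N=\cos\theta\,V^{-1}\pr_s-\sin\theta\,\nu$.

Let $\bar f$ be the continuous extension of $f$ which is constant on each of the finitely many components of $\bO$. Since $V|\nabla f|\to0$, the function $f$ converges along rays and its oscillation on $\{r=\rho\}$ tends to zero. So it has a finite limit $\hm$ at infinity. As in \cite{C}, let $\Omega_h=\{\bar f<h\}$, and define the \emph{volume of the level set} at height $h$ to be the perimeter $\V(h)$ of $\Omega_h$.

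We call a height $h\neq\hm$ \emph{regular} if it is neither a critical value of $f$ nor a value of $\bar f$ on $\bO$. The regular heights form an open set, which has full measure by Sard's theorem. For such $h$, the set $\Sigma_h=\{f=h\}$ is a closed hypersurface, possibly empty, and $\V(h)=|\Sigma_h|$.

The mass formula comes from writing $V(R(f)+n(n-1))$ as a divergence.

\begin{thm}[{\cite[Lemma 3.2]{D-G-S}}]\label{DGS}
Let $D\supset\bO$ be a bounded open set with smooth boundary. Suppose that on $\pr D$ the function $f$ is locally constant, $\nabla f\neq0$, and $\nu$ is the outward normal. Then
\[
c_n\m=\int_{\Hb^n\setminus D}V\big(R(f)+n(n-1)\big)+\int_{\pr D}VH\sin^2\theta .
\]
\end{thm}

The first assertion of the next lemma goes back to Huang and Wu \cite{H-W}; see also \cite[Proposition 5.4]{D-G-S}.

\begin{lemma}\label{shape}
We have $H\geq0$ wherever $\nabla f\neq0$, and $\bar f\leq\hm$. Moreover, $\bO$ has arbitrarily small neighborhoods $G$ with smooth boundary such that, on $\pr G$, $f$ is locally constant, $\theta\geq\pi/4$, and $\nu$ is the outward normal.
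\end{lemma}

\begin{proof}
Let $S$ be the second fundamental form of the graph. The Gauss equation reads $\oH^2-|S|^2=R(f)+n(n-1)$, so $|S|\leq\oH$. The slices are totally geodesic and the horizontal part of $N$ is $-\sin\theta\,\nu$, so the trace of $S$ along a level set is $H\sin\theta$. If $\tau$ is a unit vector tangent to the graph and normal to the level set, then
\[
H\sin\theta=\oH-S(\tau,\tau)\geq0 .
\]
Consequently, $\nu$ cannot be the inward normal along the whole boundary of a non-empty bounded smooth domain, since $H$ would be negative at the point farthest from the origin. Hence $\{\bar f>h\}$ is empty for every regular $h>\hm$, that is, $\bar f\leq\hm$.

Let $K$ be a component of $\bO$, with $\bar f=t$ on $K$. By Remark \ref{convention}, if $W$ is a thin enough tubular neighborhood of $K$, then on $\overline W\setminus K$ we have $\theta\geq\pi/4$ and $f-t$ has a fixed sign. For $0<\veps<\min_{\pr W}|f-t|$, the set $W\cap\{|\bar f-t|<\veps\}$ has smooth boundary, on which $f$ is constant. There $\nu$ is either everywhere inward or everywhere outward, and we have just excluded the first case. Let $G$ be the union of these sets.
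\end{proof}

Given a regular $h<\hm$, choose $G$ with $\overline G\cap\Sigma_h=\emptyset$. Apply Theorem \ref{DGS} to $D=\Omega_h\cup G$ and to $D=G$. All the integrands are non-negative and $V\geq1$, so
\begin{equation}\label{mass-bound}
\int_{\Sigma_h}VH\sin^2\theta\leq c_n\m,\qquad\qquad\int_{\pr G}H\leq2c_n\m .
\end{equation}
(If one allows $\m=0$, then $H=0$ on every regular level set. These sets are then empty, so the graph is itself a horizontal hyperplane.)

\section{Volume estimates}\label{sec-volume}

We first recall the isoperimetric inequalities of Yau \cite{Yau} and of Hoffman and Spruck \cite{H-S}. The latter was applied to horizons in \cite{D-G-S}. We include a proof for completeness; its second half is a variant of the monotonicity argument of Allard \cite{Allard} and Michael and Simon \cite{M-S}. Put
\[
\psi(v)=\max\big\{v,\,v^{\frac{n-2}{n-1}}\big\}.
\]

\begin{lemma}\label{isop}
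If $D\subset\Hb^n$ is a bounded open set whose boundary $\Sigma$ is smooth, with mean curvature $H_\Sigma$, then
\[
\vol(D)\leq|\Sigma|\qquad\text{and}\qquad\psi(|\Sigma|)\leq C\int_\Sigma|H_\Sigma| .
\]
\end{lemma}

\begin{proof}
The field $X=\nabla V/V$ satisfies $|X|<1$ and $\nabla X=b-X\otimes X$. The divergence theorem, on $D$ and on $\Sigma$, gives
\[
(n-1)\vol(D)\leq\int_D\dv X\leq|\Sigma|,\qquad(n-2)|\Sigma|\leq\int_\Sigma\dv_\Sigma X\leq\int_\Sigma|H_\Sigma| .
\]
Let $\alpha$ be the volume of the unit ball in $\R^{n-1}$, and define $\rho$ by $\alpha\rho^{n-1}=2|\Sigma|$. It remains to show that $|\Sigma|\leq C\rho\int_\Sigma|H_\Sigma|$ when $\rho\leq1$.

For $y\in\Sigma$, let $d$ be the distance to $y$ in $\Hb^n$ and $a_y(t)=|\Sigma\cap B_t(y)|$. Since $\hess(d^2/2)\geq b$, the divergence theorem for $d\,\nabla d$ on $\Sigma\cap B_t(y)$ and the coarea formula give
\[
(n-1)a_y(t)\leq t\,a_y'(t)+t\int_{\Sigma\cap B_t(y)}|H_\Sigma|\qquad\text{for almost every }t.
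\]
Divide by $t\,a_y(t)$ and integrate up to $\rho$. As $a_y$ is non-decreasing and $a_y(t)\sim\alpha t^{n-1}$ for $t\to0$, we get
\[
\log2\leq\log\frac{\alpha\rho^{n-1}}{a_y(\rho)}\leq\int_0^\rho\int_{\Sigma\cap B_t(y)}\frac{|H_\Sigma(x)|}{a_y(t)}\,dx\,dt .
\]
For $t\leq1$, the ball $B_t(x)$ is covered by $C$ balls $B'$ of radius $t/2$, and $a_y(t)\geq|\Sigma\cap B'|$ if $y\in B'$. Hence $\int_{\Sigma\cap B_t(x)}a_y(t)^{-1}dy\leq C$. Integrating the last display over $y\in\Sigma$ and using Fubini's theorem completes the proof.
\end{proof}

The next lemma is immediate if almost every level set is outer-minimizing, as assumed in \cite{C}; its proof serves only to remove that assumption. It is the usual calibration by a mean-convex foliation (see, e.g., \cite[Proposition 2.6]{Ha-W}), regularized at the critical points in the manner of \cite{E-S}.

\begin{lemma}\label{monotone}
If $h<h'<\hm$ are regular, then $\V(h)\leq\V(h')$.
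\end{lemma}

\begin{proof}
The mean curvature of the graph is given by $V\oH=\dv Y$, where $Y=V^2\nabla f/\sqrt{1+V^2|\nabla f|^2}$. Since $Y=|Y|\nu$, we have for $\veps>0$
\[
\dv\frac{Y}{\sqrt{\veps^2+|Y|^2}}=\frac{\veps^2V\oH+|Y|^3H}{(\veps^2+|Y|^2)^{3/2}}\geq0,
\]
where $|Y|^3H$ is read as $0$ at critical points of $f$. Integrate over $\{h<\bar f<h'\}\setminus\overline G$, with $G$ as in Lemma \ref{shape} and $\overline G$ disjoint from $\Sigma_h\cup\Sigma_{h'}$. The flux out of $G$ is non-negative, so the flux through $\Sigma_{h'}$ is at least the flux through $\Sigma_h$. Now let $\veps\to0$.
\end{proof}

We come to the main estimate. Set
\[
\eta(\m)=\begin{cases}\sqrt{\m}&\text{if }n=3,\\ \sqrt{\m}\,\log(1/\m)&\text{if }n=4,\\ \m^{\frac3{2(n-1)}}&\text{if }n\geq5.\end{cases}
\]

\begin{prop}\label{height}
There are constants $\m_0,C_0>0$, depending only on $n$, such that if $\m\leq\m_0$ and $\delta=C_0\,\eta(\m)$, then
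\[
\V(h)\leq2\w\m\quad\text{and}\quad\vol(\Omega_h)\leq2\w\m\qquad\text{for all }h\leq\hm-\delta .
\]
\end{prop}

\begin{proof}
At a regular height $t<\hm$, the first variation of area gives
\[
\V'(t)=\int_{\Sigma_t}\frac{H}{|\nabla f|}=\int_{\Sigma_t}VH\cot\theta .
\]
We integrate the pointwise inequality
\[
1\leq\sin^2\theta+(\cos\theta)^{2/3}=\sin^2\theta+(\sin^2\theta)^{1/3}(\cot\theta)^{2/3}
\]
over $\Sigma_t$ with the weight $VH\geq0$. By Lemma \ref{isop}, H\"older's inequality and \eqref{mass-bound},
\begin{equation}\label{holder}
C^{-1}\psi(\V(t))\leq\int_{\Sigma_t}VH\leq c_n\m+(c_n\m)^{1/3}\,\V'(t)^{2/3}.
\end{equation}

Suppose that $\V(h)>2\w\m$ for some regular $h<\hm$. By Lemma \ref{monotone}, the same holds at every regular $t\in(h,\hm)$, so $\psi(\V(t))\geq(2\w\m)^{\frac{n-2}{n-1}}$. If $\m_0$ is small, the term $c_n\m$ in \eqref{holder} is therefore at most half of the left side, and
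\[
1\leq C\sqrt{\m}\;\psi(\V(t))^{-3/2}\,\V'(t).
\]
Integrate over the regular heights in $(h,\hm)$. Since $\V$ is non-decreasing on them,
\[
\hm-h\leq C\sqrt{\m}\int_{2\w\m}^\infty\psi(v)^{-3/2}\,dv\leq C_0\,\eta(\m).
\]
This proves the first bound for regular $h<\hm-\delta$, and Lemma \ref{isop} gives the second. For arbitrary $h\leq\hm-\delta$, the set $\Omega_h$ is the increasing union of the $\Omega_t$ with $t<h$ regular, and perimeter and volume are lower semicontinuous.
\end{proof}

\begin{remark}\label{sharp}
The order of $\delta$ is optimal. In the coordinate $\varrho=\sinh r$, the AdS-Schwarzschild graph of mass $\m$ satisfies
\[
f'(\varrho)=\frac{\sqrt{2\m}\,\varrho^{1-n/2}}{(1+\varrho^2)\sqrt{1+\varrho^2-2\m\varrho^{2-n}}}\geq\frac{\sqrt{\m}}{2}\,\varrho^{1-n/2}\qquad(\varrho\leq1).
\]
For small $\m$, its level set of volume $2\beta\w\m$ is the sphere $\varrho=(2\beta\m)^{\frac1{n-1}}$. Integrating from there to $\varrho=1$ shows that the height $h_0$ of this level set satisfies $\hm-h_0\geq c(n,\beta)\,\eta(\m)$, with $c(n,\beta)>0$.

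In particular, the bound $\hm-h_0<C\m^{\frac1{n-2}}$ of \cite[Lemma 4.8]{C} fails for $n=3,4$. Its derivation uses a Minkowski-type inequality in the space of curvature $-\kappa^2$ with a constant independent of $\kappa$ \cite[Lemma 4.2]{C}, whereas that constant scales like $\kappa$. For $n\geq5$ and small mass, the bound follows from Proposition \ref{height}.
\end{remark}

\section{Convergence in the flat norm}\label{sec-convergence}

We view graphs as currents with the upward orientation. Let $\bM_U$ denote the mass of a current in an open set $U\subset\Hb^{n+1}$. The flat distance $d_{\mathcal F_U}(T_1,T_2)$ is the infimum of $\bM_U(A)+\bM_U(B)$ over locally integral currents $A$ and $B$ with $T_1-T_2=A+\pr B$. We choose $A$ and $B$ as in \cite{H-L,C}.

\begin{thm}\label{flat}
Let $\m\leq\m_0$ and $\delta$ be as in Proposition \ref{height}, and suppose that $0\leq\hm\leq\delta$. Then, for $U=\{|s|<\rho,\ r<\rho\}$,
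\[
d_{\mathcal F_U}(\graph[f],\{s=0\})\leq C(n,\rho)\,(\m+\eta(\m)).
\]
\end{thm}

\begin{proof}
By the coarea formula and Lemma \ref{monotone}, $|\nabla f|$ is integrable near $\pr\Omega$. So the continuous function $\bar f$ belongs to $W^{1,1}_{\mathrm{loc}}$, and its graph is the boundary of the region below it. Hence $\graph[f]-\{s=0\}=A+\pr B$, where $-A$ is the graph of $\bar f$ over $\Omega$, and $B$ is the signed region between $\graph[\bar f]$ and $\{s=0\}$. By Lemma \ref{isop} and \eqref{mass-bound},
\[
\bM_U(A)\leq\vol(\Omega)\leq\vol(G)\leq C\int_{\pr G}H\leq C\m .
\]
Outside $\Omega_{\hm-\delta}$ we have $|\bar f|\leq\delta$, so Proposition \ref{height} gives
\[
\bM_U(B)=\int_{\{r<\rho\}}V\min\{|\bar f|,\rho\}\leq\cosh\rho\,\big(\delta\vol(\{r<\rho\})+2\w\m\rho\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $i$ so large that $\m^i\leq\m_0$, and write $M^i=\graph[f]$. We have $\V(h)=0$ for $h>\hm$ by Lemma \ref{shape}, and $\V(h)\leq2\w\m^i$ for $h\leq\hm-\delta$ by Proposition \ref{height}. The normalization $\V(0)>2\w\m^i$ therefore gives $0\leq\hm\leq\delta$. If $\varphi$ is a smooth $n$-form with compact support in $\{|s|<\rho,\ r<\rho\}$, then by Theorem \ref{flat},
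\[
\big|(M^i-\{s=0\})(\varphi)\big|\leq C(n,\rho)\big(\m^i+\eta(\m^i)\big)\big(\|\varphi\|_\infty+\|d\varphi\|_\infty\big)\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{remark}
In \cite[Theorem 5.2]{C} the normalization is expressed as $h_0=0$, where
\[
h_0=\sup\big\{h<\hm:\ \V(h)\leq2\beta\w\max\{\m,\m^{\frac{n-1}{n-2}}\}\big\}.
\]
Proposition \ref{height} gives $\hm-\delta\leq h_0\leq\hm$, so Theorem \ref{flat} covers that formulation as well.
\end{remark}

\end{document}
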